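# A Heisenberg-group proof of the Farb–Shalen theorem on analytic lattice actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Shalen proved that a real-analytic, volume-preserving action of a lattice of $\mathbb Q$-rank at least 7 on a closed 4-manifold of nonzero Euler characteristic factors through a finite group. We give a short proof that uses one Heisenberg subgroup and two computations with differential forms. It needs no invariant volume and works in every dimension $n$, for $\mathbb Q$-rank greater than $n$.

## 1. Introduction

Throughout, $M$ is a closed connected real-analytic manifold of dimension $n\ge1$. The group $\Gamma$ is a lattice in a connected simple Lie group $G$ with finite centre (for other conventions, see the end of §2).

**Theorem (Farb–Shalen [FS2]).** *If $\mathbb Q\text{-rank}\,\Gamma\ge7$, $n=4$ and $\chi(M)\neq0$, then every real-analytic, volume-preserving action of $\Gamma$ on $M$ factors through a finite group.*

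### Known proofs

The original proof rests on Theorem 7.1 of [FS1], which its authors call the most difficult result of that paper. That theorem uses the invariant volume to find a submanifold of codimension at least two preserved by a smaller lattice. The proof also needs the Ghys–Rebelo results on nilpotent groups of analytic surface diffeomorphisms [Gh, Re], superrigidity for the smaller lattice, and a rigidity lemma at a global fixed point.

Much stronger results are now known, by deeper methods.

- Brown, Fisher and Hurtado [BFH1, BFH2] prove that smooth actions of higher-rank lattices are finite when $n<\operatorname{rank}_{\mathbb R}G$. They use measure rigidity, cocycle superrigidity and strong property (T).
- A recent preprint of Lee and Miller [LM] settles the smooth volume-preserving Zimmer conjecture. It uses cocycle superrigidity, property (T) and quasi-invariant measures on diffeomorphism groups.
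- Rodriguez Hertz and Wang [RW] classify analytic actions that preserve an ergodic volume, again starting from cocycle superrigidity.

### What is new

We prove the following theorem, whose case $n=4$ contains that of Farb and Shalen.

**Theorem A.** *If $\mathbb Q\text{-rank}\,\Gamma>n$ and $\chi(M)\ne0$, then every real-analytic action of $\Gamma$ on $M$ factors through a finite group.*

The statement also follows from [BFH2]. What is new is the proof, and in particular Theorem B below, which to my knowledge has not appeared before.

Let $N=\mathbb R^n\times\mathbb R^n\times\mathbb R$ be the Heisenberg group, with product
$$(u,v,s)(u',v',s')=(u+u',\;v+v',\;s+s'+u\cdot v').$$
Let $H\subset N$ be the subgroup of integer points. Its centre is generated by $z=(0,0,1)$.

**Theorem B.** *Let $H$ act real-analytically on $M$. If $z$ has a periodic point, then $z$ acts with finite order.*

The rank bound in Theorem A is sharp for even $n$, since $\mathrm{SL}(n+1,\mathbb Z)$ acts faithfully on $S^n$.

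Beyond textbook material, the proof of Theorem B quotes just one fact: the singular locus of a subanalytic set is subanalytic of smaller dimension. The deduction of Theorem A uses arithmeticity, rational root subgroups and the normal subgroup theorem, as does [FS2]. All the other ingredients listed above are eliminated. There is no induction on lattices and no case analysis by dimension or Dynkin type.

### The idea, and credit

Suppose that all of $N$ acted on $M$, with the centre generating a vector field $Z\neq0$. Choose a covector $\xi$ with $\xi(Z)=1$, and pull back the Liouville form by the orbit map $N\to T^*M$ of $\xi$. The result is a left-invariant form $\eta$ that is nonzero on the centre, hence a contact form. But $\eta\wedge(d\eta)^n=0$, because $T^*M$ has dimension $2n$. In §5 we imitate this contradiction for the discrete group $H$, using Taylor series at the fixed points of $z$.

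The use of Fuller's periodic point [Fu] and of singular loci comes from Farb and Shalen. Nilpotent subgroups and formal vector fields were used in this subject by Ghys [Gh]. Both of our vanishing arguments are versions of Bott's [Bo]. The forms $A_i$ in §5 are the standard ones of formal geometry [BH], and the functional $\mu$ in §3 is a Ruelle–Sullivan current [RS]. Proposition 4 may be compared with [HSW, Corollary A.1], which gives eigenvalues of modulus one when there are finitely many points of the given period.

## 2. Theorem B implies Theorem A

We use three standard facts about a lattice $\Gamma$ of $\mathbb Q$-rank $r\ge2$.

1. *Arithmeticity* [Ma]. The group $\operatorname{Ad}\Gamma$ is commensurable with the integer points of a $\mathbb Q$-form of $\operatorname{Ad}G$. By definition, $r$ is the $\mathbb Q$-rank of this form.
2. The Lie algebra of this form contains a $\mathbb Q$-split simple subalgebra $\mathfrak s$ of rank $r$ [BT, Théorème 7.2].
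3. *Normal subgroup theorem* [Ma]. Every infinite normal subgroup of $\Gamma$ has finite index.

**Lemma 1.** *If $r>n$, there is a homomorphism $H\to\Gamma$ sending $z$ to an element whose adjoint has infinite order.*

*Proof.* Let $\delta$ be a long root of $\mathfrak s$. Every root $\beta\ne\pm\delta$ has $\langle\beta,\delta^\vee\rangle\in\{0,\pm1\}$. The span of the roots not orthogonal to $\delta$ is preserved by the reflections in those roots, and also by the reflections that fix $\delta$. The Weyl group acts irreducibly, so this span has dimension $r$.

We can therefore choose roots $\beta_1,\dots,\beta_n$ with $\langle\beta_i,\delta^\vee\rangle=1$ such that $\delta,\beta_1,\dots,\beta_n$ are linearly independent. Each $\gamma_i=\delta-\beta_i=-s_\delta\beta_i$ is also a root that pairs to $1$ with $\delta^\vee$.

A sum of two of the roots $\beta_i,\gamma_j,\delta$ pairs to at least $2$ with $\delta^\vee$. So it is nonzero, and it is a root only if it equals $\delta$. By independence, this happens only for $\beta_i+\gamma_i$. Hence the corresponding rational root vectors $U_i,V_i,T$ can be scaled so that $[U_i,V_i]=T\neq0$ and all other brackets vanish.

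These vectors are nilpotent. By arithmeticity, after multiplying the $U_i,V_i$ by a suitable integer $\ell\ge1$ and $T$ by $\ell^2$, we have $\exp U_i,\exp V_i\in\Gamma$. The resulting homomorphism $N\to G$ maps $H$ into $\Gamma$ and $z$ to $\exp T$. ∎

*Proof of Theorem A.* Let $H$ act on $M$ through Lemma 1. We recall Fuller's argument. The map $z_*$ on $H_*(M;\mathbb Q)$ is invertible, so by Cayley–Hamilton the identity is a linear combination of its positive powers. Taking alternating traces expresses $\chi(M)\ne0$ as a linear combination of the Lefschetz numbers of the maps $z^\ell$, $\ell\ge1$. One of these numbers is nonzero, so $z$ has a periodic point.

By Theorem B, a positive power of $z$ acts trivially. The kernel of the $\Gamma$-action is therefore infinite, and so has finite index. ∎

*Remark on conventions.* If $G$ has finitely many components, pass to $\Gamma\cap G^\circ$. If $G$ has infinite centre, then $\operatorname{Ad}\Gamma$ is still a lattice, and $\Gamma$ contains a finite-index subgroup of the centre. The same proof shows that the kernel has finite-index image in $\operatorname{Ad}\Gamma$. The image of the action is then virtually abelian, hence finite because $\Gamma$ has property (T).

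## 3. Three tools

### Invariant submanifolds

**Lemma 2.** *If a group acts analytically on a manifold and preserves a nonempty compact analytic subset $X$, then it preserves a nonempty compact submanifold $W\subset X$ without boundary.*

*Proof.* Among the nonempty invariant compact subanalytic subsets of $X$, choose $W$ of least dimension $k$. The points near which $W$ is not a $k$-dimensional analytic submanifold form a compact subanalytic set of dimension less than $k$ [BM, §7]. This set is invariant, so it is empty. ∎

### A mean on the suspension

Put $z^s=(0,0,s)$ and
$$K=H\cdot z^{\mathbb R}=\mathbb Z^n\times\mathbb Z^n\times\mathbb R,\qquad \alpha=ds-\sum_i u_i\,dv_i,\qquad \omega=d\alpha=\sum_i dv_i\wedge du_i .$$
The form $\alpha$ is left-invariant on $N$. We write $\iota$ for contraction with $\partial_s$, so that $\iota\alpha=1$.

Let $H$ act smoothly on a nonempty closed manifold $W$, with $z$ acting trivially. Then $K$ acts on $W$ through $K/z^{\mathbb R}=\mathbb Z^{2n}$. The diagonal action gives a closed manifold
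$$Y=K\backslash(N\times W)=\mathbb Z^{2n}\backslash(\mathbb R^{2n}\times W).$$
Its *leaves* are the images of the sets $\mathbb R^{2n}\times\{p\}$.

Forms on $Y$ are the same as $K$-invariant forms on $N\times W$ that are killed by $\iota$. In particular $\omega$ is a closed form on $Y$. Its class is rational, since it is pulled back from an integral class on $\mathbb R^{2n}/\mathbb Z^{2n}$.

**Lemma 3.** *There is a linear functional $\mu$ on the complex $2n$-forms of $Y$ such that $\mu(\omega^n)\neq0$, and $\mu(\sigma)=0$ whenever $\sigma$ is exact or restricts to zero on every leaf.*

*Proof.* The abelian group $\mathbb Z^{2n}$ preserves a probability measure $m$ on $W$. Set
$$\mu(\sigma)=\int_W\Big(\int_{[0,1]^{2n}\times\{p\}}\sigma\Big)\,dm(p).$$
Then $\mu(\omega^n)=\pm n!$, and $\mu$ kills forms that vanish on leaves. For an exact form, apply Stokes' theorem to the cube. The $j$-th generator $e_j$ of $\mathbb Z^{2n}$ carries the face $\{t_j=0\}\times\{p\}$ to the face $\{t_j=1\}\times\{e_jp\}$. Since $m$ is invariant, the contributions of opposite faces cancel. ∎

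### Averaging

Fix a left Haar measure on $K$. Since $K$ is closed and cocompact in $N$, there is a function $\rho\in C_c^\infty(N)$ with $\rho\geq0$ and $\int_K\rho(k^{-1}g)\,dk=1$ for all $g\in N$. To get one, take a bump function that is positive on the unit cube and divide it by this integral.

Suppose that $K$ acts smoothly, by fibrewise affine maps, on a bundle over $W$ with convex fibres. For a smooth section $\kappa$, put
$$\bar\kappa(g,p)=\int_K\rho(k^{-1}g)\;k\cdot\kappa(k^{-1}p)\,dk. \tag{1}$$
This lies in the fibre over $p$, is smooth on $N\times W$, and satisfies $\bar\kappa(kg,kp)=k\cdot\bar\kappa(g,p)$. We will apply (1) to connections and to coordinate systems.

## 4. The eigenvalues are roots of unity

In §4 and §5, $H$ acts analytically on $M$.

**Proposition 4.** *If $z$ fixes $y$, then every eigenvalue $\lambda$ of $D_yz$ is a root of unity.*

*Proof.* We may assume that $z$ acts nontrivially. The fixed points of $z$ at which $Dz$ has the same characteristic polynomial as at $y$ form an $H$-invariant compact analytic set. Choose $W$ inside it by Lemma 2, and form $Y$. By analyticity $z$ is not the identity on any nonempty open set, so $\dim W<n$.

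The generalized $\lambda$-eigenspaces of $Dz$ form an $H$-invariant smooth subbundle of $(TM\otimes\mathbb C)|_W$, of constant rank $q\ge1$. Let $L$ be its top exterior power. Then $z$ acts on $L$ by a scalar $\lambda^q=e^{2\pi i\theta}$, with $\theta\in\mathbb C$. We must show that $\theta\in\mathbb Q$.

Extend the action on $L$ to $K$ by letting $z^s$ act as $e^{2\pi i\theta s}$. Averaging a connection on $L$ by (1) gives an equivariant family of connections indexed by $g\in N$. Let $L^\times$ be $L$ minus its zero section. Together, the connection forms make a $K$-invariant 1-form $\eta$ on $N\times L^\times$. In a local linear fibre coordinate $\zeta$ and local coordinates $p_j$ on $W$, it reads
$$\eta=\frac{d\zeta}{2\pi i\,\zeta}+\sum_{j=1}^{\dim W}f_j(g,p)\,dp_j .$$
Put $\tau=d\eta=\sum_j df_j\wedge dp_j$. This form vanishes on each $N\times\{p\}$. Also $\tau^n=0$, because there are fewer than $n$ forms $dp_j$.

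On the vector field that generates the action of $z^s$ on $N\times L^\times$, the form $\eta$ takes the value $\theta$ and $\alpha$ takes the value $1$. So $\eta-\theta\alpha$ descends to a connection form on the principal $\mathbb C^*$-bundle $K\backslash(N\times L^\times)\to Y$. Its curvature is $\tau-\theta\omega$. Thus $\tau$ is a closed form on $Y$, and $c=[\tau-\theta\omega]$ is a first Chern class up to sign. In particular $c$ is rational.

Consider the polynomial
$$P(t)=(c+t[\omega])^n=\big[(\tau+(t-\theta)\omega)^n\big],$$
whose coefficients lie in $H^{2n}(Y;\mathbb Q)$. We have $P(\theta)=[\tau^n]=0$. On the other hand, Lemma 3 gives
$$\mu(P(t))=(t-\theta)^n\,\mu(\omega^n).$$
So $\theta$ is the only complex zero of $P$. The coordinates of $P$ in a basis of $H^{2n}(Y;\mathbb Q)$ are rational polynomials, and their monic greatest common divisor must be $(t-\theta)^e$ for some $e\geq1$. This divisor lies in $\mathbb Q[t]$, so $\theta\in\mathbb Q$. ∎

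## 5. A unipotent fixed point forces triviality

**Proposition 5.** *If $z$ has a fixed point at which $Dz$ is unipotent, then $z$ acts trivially on $M$.*

*Proof.* Suppose that $z$ acts nontrivially.

**Step 1: the logarithm of $z$.** Let $\mathcal O_y$ be the ring of formal Taylor series at $y\in M$, with maximal ideal $\mathfrak m_y$. The group $H$ acts on these rings by $h\cdot f=f\circ h^{-1}$.

Suppose that $z$ fixes $y$ and $D_yz$ is unipotent. Then $z$ is a unipotent automorphism of each finite-dimensional algebra $\mathcal O_y/\mathfrak m_y^j$. So $Z=\log z$ is a derivation of $\mathcal O_y$, and the maps $z^s=\exp(sZ)$ are automorphisms. By analyticity and the connectedness of $M$, we have $Z\ne0$ at every such $y$. Since $z$ is central, the action of $H$ on this family of rings extends to $K$.

By a *flag* at $y$ we mean a basis $(e_1,\dots,e_n)$ of $T^*_yM$, taken up to the changes
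$$e_i\mapsto c_ie_i+\sum_{j>i}c_{ij}e_j,\qquad c_i>0 .$$
Flags form a compact analytic bundle over $M$, with fibre $\mathrm O(n)$, on which $H$ acts analytically. Let $X$ be the set of $z$-fixed flags at points where $Dz$ is unipotent. It is compact, analytic and $H$-invariant. It is nonempty, because a unipotent matrix is unitriangular in some basis.

Call a formal coordinate system $\varphi=(\varphi_1,\dots,\varphi_n)$ centred at $y$ *adapted* to a flag $p$ if its differentials at $y$ represent $p$. The systems adapted to $p$ form a convex set. If $p\in X$, then $z$ is unitriangular in a basis representing $p$, and hence so is $z^s$. Thus $K$ acts on the bundle of adapted systems over $X$.

**Step 2: making the order of $Z$ constant.** Choose positive numbers $w_1<\dots<w_n<2w_1$ that are linearly independent over $\mathbb Q$. Give the Laurent monomial $x^I$, $I\in\mathbb Z^n$, the *weight* $w\cdot I$. Distinct monomials have distinct weights.

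Let $p\in X$ be a flag at $y$, and let $\varphi$ be adapted to $p$. For $f\in\mathcal O_y$, let $\nu(f)$ be the least weight occurring in the expansion of $f$ in $\varphi$, with $\nu(0)=\infty$. A change of adapted coordinates replaces $\varphi_i$ by $c_i\varphi_i$ plus terms of greater weight. So $\nu$ depends only on $p$.

Write $Z\varphi_i=Z_i(\varphi)$, with $Z_i\in\mathbb R[[x_1,\dots,x_n]]$. Let $\operatorname{ord}(p)$ be the least weight occurring in $Z_1/x_1,\dots,Z_n/x_n$. It is finite because $Z\neq0$. In these coordinates $Z=\sum_i (Z_i/x_i)\,x_i\partial_i$, where $\partial_i=\partial/\partial x_i$. Hence
$$\operatorname{ord}(p)=\min_{f\ne0}\big(\nu(Zf)-\nu(f)\big).$$
So $\operatorname{ord}$ is independent of $\varphi$ and is $H$-invariant.

Each set $X_t=\{p\in X:\operatorname{ord}(p)\ge t\}$ is compact and analytic. Indeed, locally we can choose adapted charts that depend analytically on $p$, by composing a fixed chart with affine maps. Then $X_t$ is cut out of $X$ by the vanishing of finitely many coefficients of the $Z_i$. These are polynomials in the Taylor coefficients of $z^{-1}$, because the logarithm series terminates on each $\mathcal O_y/\mathfrak m_y^j$.

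The sets $X_t$ are nested and have empty intersection, so $\operatorname{ord}$ is bounded above. It has only finitely many possible values below any bound, so it attains a maximum $t_0$. Choose an $H$-invariant closed manifold $W\subset X_{t_0}$ by Lemma 2, and form $Y$. On $W$ we have $\operatorname{ord}\equiv t_0$.

**Step 3: moving coordinates.** Fix a smooth Riemannian metric on $M$. Each flag has a unique orthonormal representative. The corresponding normal coordinates give a smooth family of adapted systems over $W$. (Smoothness and integrals of formal series are understood coefficient by coefficient.) Averaging by (1) gives systems $\varphi(g,p)$ adapted to $p$, with
$$\varphi(kg,kp)=k\cdot\varphi(g,p)\qquad(k\in K).\tag{2}$$

For fixed $p$, the function $\varphi_i(\cdot,p)$ on $N$ takes values in the single ring $\mathcal O_y$. Let $d_N$ denote the exterior derivative in the variable $g$ only, and expand in the coordinates $\varphi=\varphi(g,p)$:
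$$Z\varphi_i=Z_i(\varphi),\qquad d_N\varphi_i=A_i(\varphi).$$
Here $Z_i$ and $A_i$ are power series in $x$. The coefficients of $Z_i$ are smooth real functions on $N\times W$. Those of $A_i$ are smooth 1-forms on $N\times W$ with no $W$-component.

By (2), and because $K$ acts by ring isomorphisms commuting with $Z$, all these coefficients are $K$-invariant. Differentiating (2) with $k=z^s$ gives the first identity below. The equation $d_Nd_N\varphi_i=0$ and the chain rule give the second:
$$\iota A_i=Z_i,\qquad d_NA_i=\sum_j\partial_jA_i\wedge A_j. \tag{3}$$

**Step 4: the contradiction.** We work with series $\sum_{I\in\mathbb Z^n}\sigma_Ix^I$ whose coefficients are $K$-invariant forms on $N\times W$, with only finitely many nonzero terms below any given weight. They form a graded-commutative algebra, on which $d$, $d_N$ and $\iota$ act coefficientwise as graded derivations.

Let $x^J$ be the monomial of weight $t_0$, and let $a_i$ be its coefficient in $Z_i/x_i$. By Step 2, no terms of smaller weight occur, and $\sum_i a_i^2>0$ everywhere. Therefore
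$$S=\sum_i(Z_i/x_i)^2=\Big(\sum_ia_i^2\Big)\,x^{2J}\,\big(1+\text{terms of positive weight}\big)$$
is invertible, by the geometric series. Put
$$\xi_i=\frac{Z_i}{x_i^2\,S},\qquad \eta=\sum_i\xi_iA_i .$$
By (3),
$$\iota\eta=\sum_i\xi_iZ_i=1,\qquad d_N\eta=\sum_j\Big(d_N\xi_j+\sum_i\xi_i\,\partial_jA_i\Big)\wedge A_j .$$

Every term of $\eta\wedge(d_N\eta)^n$ contains $n+1$ factors taken from the $n$ one-forms $A_1,\dots,A_n$. So this product is zero. Since $\eta$ is invariant under $z^s$ and $\iota\eta=1$, Cartan's formula gives $\iota\,d_N\eta=0$. Hence
$$(d_N\eta)^n=\iota\big(\eta\wedge(d_N\eta)^n\big)=0. \tag{4}$$

Finally, $\beta=\eta-\alpha$ is killed by $\iota$, so its coefficients are forms on $Y$. We have
$$(d\eta)^n=(\omega+d\beta)^n=\omega^n+d\gamma,\qquad \gamma=\beta\wedge\sum_{j=1}^n\binom nj\,\omega^{n-j}\wedge(d\beta)^{j-1}.$$
Let $\gamma_0$ be the coefficient of $x^0$ in $\gamma$. It is an ordinary smooth form on $Y$. By (4), the form $\omega^n+d\gamma_0$ vanishes on every leaf. Lemma 3 now gives
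$$0=\mu(\omega^n+d\gamma_0)=\mu(\omega^n)\ne0,$$
a contradiction. ∎

*Proof of Theorem B.* For each integer $\ell\ge1$, the endomorphism $(u,v,s)\mapsto(\ell u,v,\ell s)$ of $H$ sends $z$ to $z^\ell$. So Propositions 4 and 5 apply to every positive power of $z$. Some power has a fixed point. By Proposition 4, a further power has unipotent derivative there. By Proposition 5, that power acts trivially. ∎

This completes the proof of Theorem A, and with it that of the Farb–Shalen theorem.
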